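\documentclass{amsart}
\usepackage{amssymb}

\title[Basins along Fuchsian and irregular directions]{A short proof of the existence of basins along Fuchsian and irregular characteristic directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tilf}{\tilde F}

\begin{document}

\begin{abstract}
Vivas showed that a germ of $(\CC^2,0)$ tangent to the identity has an open basin along each irregular characteristic direction, and along each degenerate Fuchsian direction whose index lies in an explicit region. We deduce both results, with Fatou coordinates, from one elementary lemma. For an automorphism the irregular basin is biholomorphic to $\CC^2$, as she stated. The Fuchsian basin is biholomorphic to $\CC\times\CC^*$ instead, and an example shows that it can contain every point attracted along the direction.
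\end{abstract}

\maketitle

\section{Introduction}

Let $F\neq\Id$ be a holomorphic germ of $(\CC^2,0)$ with $dF(0)=\Id$. In one variable, the Leau--Fatou theorem provides such a germ with open petals attracted to the fixed point. In two variables one looks for open attracted sets along the characteristic directions, and Vivas \cite{V} found them along two classes of degenerate directions. This note gives a short, self-contained proof of her results.

Throughout, $T(x,y)=(x+1,y)$. The other terms are defined below and in Section~\ref{background}.

\begin{theorem}\label{Fuchsian}
Let $F$ be tangent to the identity of order $k$, and let $[v]$ be a degenerate Fuchsian characteristic direction whose index lies in
\[
\mathcal R=\left\{\zeta\in\CC:\ \Ree\zeta>-\frac{m}{k-1},\ \
\left|\zeta-\frac{m+1-\frac m{k-1}}{2}\right|>\frac{m+1+\frac m{k-1}}{2}\right\}.
\]
Then $F$ has a basin $V$ along $[v]$ on which it is conjugate to $T$. If $F$ is an automorphism of $\CC^2$, then $\Omega=\bigcup_{j\ge0}F^{-j}(V)$ is biholomorphic to $\CC\times\CC^*$.
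\end{theorem}

\begin{theorem}\label{irregular}
Let $F$ be tangent to the identity, and let $[v]$ be an irregular characteristic direction, degenerate or not. Then $F$ has a basin $V$ along $[v]$ on which it is conjugate to $T$. If $F$ is an automorphism of $\CC^2$, then $\Omega=\bigcup_{j\ge0}F^{-j}(V)$ is biholomorphic to $\CC^2$.
\end{theorem}

Theorem~\ref{irregular} contains all of \cite[Theorem 2]{V}. Theorem~\ref{Fuchsian} contains the existence statement of \cite[Theorem 1]{V}, with the hypothesis in the precise form given in \cite[Section 2]{V}. Its last sentence differs from the one in \cite{V}, which has $\CC^2$ in place of $\CC\times\CC^*$. We do not prove that version, and for the full basin along $[v]$ it is false:

\begin{theorem}\label{example}
There is an automorphism of $\CC^2$ satisfying the hypotheses of Theorem~\ref{Fuchsian} for which the set of all points attracted to the origin along $[v]$ is biholomorphic to $\CC\times\CC^*$.
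\end{theorem}

Remark~\ref{rest} explains what is left of that clause if one admits arbitrary invariant subsets of the basin.

Let us fix the terminology. Write $F=\Id+P_k+P_{k+1}+\cdots$, with $P_j$ homogeneous of degree $j$ and $P_k\neq0$. The integer $k\geq2$ is the \emph{order} of $F$. A direction $[v]\in\PP^1$ is \emph{characteristic} when $P_k(v)\in\CC v$, and \emph{degenerate} when $P_k(v)=0$. A point $Z\ne0$ is \emph{attracted along} $[v]$ if $F^j(Z)\to0$ and $[F^j(Z)]\to[v]$. A \emph{basin along} $[v]$ is a nonempty connected open set $V$, with $F(V)\subset V$, on which both limits hold locally uniformly.

\'Ecalle \cite{Ec} and Hakim \cite{Hak} constructed parabolic curves along non-degenerate directions, and Hakim obtained basins there under a sign condition (see \cite{AR}). The index is due to Abate \cite{Ab}, and the classification of directions to Abate and Tovena \cite{AT}. Vivas treats the Fuchsian case by applying Hakim's theorem in $\CC^3$. She treats the irregular case by a chain of changes of variables that remove the error terms one after another. Lapan \cite{La} independently treated maps whose only characteristic direction is non-degenerate. A recent survey is \cite{LH}.

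The closest work to ours is the flower theorem of L\'opez-Hernanz and Rosas \cite{LR}. Applied after blow-ups, it yields Theorem~\ref{Fuchsian}, including the space $\CC\times\CC^*$, but it does not cover irregular directions. We borrow their plan: construct an invariant function, make it a coordinate by Rouch\'e's theorem, and find a Fatou coordinate on each level set. The parametrization in Section~\ref{secF} is also theirs.

Two observations shorten this plan and make it work in the irregular case.
\begin{itemize}
\item[(i)] If the second coordinate is a first integral of the homogeneous vector field $P_k$, its increments along an orbit are summable. The invariant function is then a plain limit.
\item[(ii)] In the first coordinate, $x_1=x+1+o(1)$ is enough. No rate is needed, so the logarithmically small errors of the irregular case never have to be removed.
\end{itemize}
In one variable (ii) is classical (compare \cite{BP}). We obtain it with parameters by comparing a map $g$ with the vector field $(g(x)-x)\partial_x$, a familiar device in parabolic dynamics (compare \cite{BT}). Patching Fatou coordinates over a parameter is also standard (compare \cite{Ue}). None of these works is needed to follow the proofs.

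Section~\ref{background} contains the blow-up computation and Section~\ref{secmain} the Main Lemma. Sections~\ref{secF} and~\ref{secI} verify its hypothesis in the two cases. Section~\ref{secglobal} deals with automorphisms.

\section{Background: the blow-up and the index}\label{background}

Choose linear coordinates $(z,w)$ with $[v]=[1:0]$. Put $s=k-1$ and $P_k=(p_k,q_k)$. In the chart $(z,u)=(z,w/z)$ of the blow-up, $F$ becomes the map $\tilf(z,u)=(z_1,u_1)$ with
\begin{equation}\label{blow}
z_1=z+z^{s+1}\bigl(p(u)+O(z)\bigr),\qquad u_1=u+z^{s}\bigl(r(u)+O(z)\bigr),
\end{equation}
where $p(u)=p_k(1,u)$ and $r(u)=q_k(1,u)-up_k(1,u)$. Suppose that
\[
p(u)=au^m+O(u^{m+1}),\qquad r(u)=cu^n+O(u^{n+1}),\qquad ac\neq0 .
\]
The direction is \emph{Fuchsian} if $n=m+1$ and \emph{irregular} if $n>m+1$. It is degenerate exactly when $m\geq1$. Its \emph{index} $\zeta$ is the residue of $p/r$ at $0$, so $\zeta=a/c$ in the Fuchsian case.

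Assume from now on the hypotheses of Theorem~\ref{Fuchsian} or of Theorem~\ref{irregular}, and set
\[
x=\frac1{z^su^m},\qquad t=\frac z{u^n},\qquad x_1=\frac1{z_1^su_1^m}.
\]
For small nonzero $u$ and $t$ we have $|1/x|\le|z|\le|t|$, and \eqref{blow} gives
\begin{equation}\label{ustep}
u_1-u=z^sr(u)\bigl(1+O(t)\bigr),
\end{equation}
\begin{equation}\label{logs}
\log\frac{z_1}z=\frac1x\left(\frac{p(u)}{u^m}+O(t)\right),\qquad
\log\frac{u_1}u=\frac1x\left(\frac{r(u)}{u^{m+1}}+O(t)\right).
\end{equation}
All logarithms and powers of numbers in the right half-plane are the principal ones. Hence
\begin{equation}\label{logx}
\log\frac{x_1}x=-s\log\frac{z_1}z-m\log\frac{u_1}u=\frac{h(u)+O(t)}x ,
\end{equation}
where $h$ is the polynomial $-s\,p(u)/u^m-m\,r(u)/u^{m+1}$.

In the irregular case $h(0)=-sa\neq0$. In the Fuchsian case $h(0)=-c(s\zeta+m)$, which is nonzero for $\zeta\in\mathcal R$. Conjugating $F$ by a homothety multiplies $p$, $r$ and $h$ by a common nonzero constant, which can be chosen freely. So we assume $h(0)=1$, and \eqref{logx} yields
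\begin{equation}\label{xstep}
x_1=x+1+O(|u|+|t|).
\end{equation}

\section{Conjugacy to a translation}\label{secmain}

For $\rho\ge0$ let $H_\rho=\{x\in\CC:\Ree x>\rho\}$.

\begin{lemma}\label{onevar}
Let $f$ be holomorphic on $H_\rho$ with $|f'-1|\le1/4$. Then $f$ is injective. Moreover, given $M$, if $|\Imm\xi|\le M$ and $\Ree\xi$ is large enough, then $f(x)=\xi$ has a solution with $|x-\xi|<|\xi|/2$.
\end{lemma}

\begin{proof}
By convexity, $|f(x)-f(x')-(x-x')|\le|x-x'|/4$. This gives injectivity and, fixing $x'$, a bound $|f(x)-x|\le|x|/4+C$. For $\xi$ as stated, the disc $|x-\xi|\le|\xi|/2$ lies in $H_\rho$. On its boundary $|f(x)-x|\le\frac38|\xi|+C<|x-\xi|$, so Rouch\'e's theorem applies.
\end{proof}

Let $\Sigma$ be $\CC$ or $\CC^*$. Call an open subset of $\CC\times\Sigma$ \emph{large} if, for every compact $K\subset\Sigma$, it contains $H_\rho\times K$ for some $\rho$. For functions on a large set, $O(\cdot)$ and $o(\cdot)$ refer to $\Ree x\to+\infty$, uniformly when the second variable stays in a compact subset of $\Sigma$.

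\begin{lemma}[Main Lemma]\label{main}
Let $G$ be a holomorphic map from a large set $D$ to $\CC\times\Sigma$, and write $(x_j,y_j)=G^j(x,y)$. Suppose that for some $\epsilon>0$
\begin{equation}\label{hyp}
x_1=x+1+o(1),\qquad y_1=y+O(|x|^{-1-\epsilon}).
\end{equation}
Then there are a large connected set $W\subset D$ with $G(W)\subset W$ and an injective holomorphic map $\Phi:W\to\CC\times\Sigma$ such that:
\begin{itemize}
\item[(1)] for $(x,y)$ in a compact subset of $W$, we have $\Ree x_j\ge j/2$ and the $y_j$ stay in a compact subset of $\Sigma$;
\item[(2)] $\Phi\circ G=T\circ\Phi$;
\item[(3)] $\bigcup_{j\ge0}T^{-j}(\Phi(W))=\CC\times\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: an invariant function.}
Let $K\subset\Sigma$ be compact, and let $K'\subset\Sigma$ be a compact neighborhood of $K$. If $\rho$ is large, then as long as an orbit stays in $H_\rho\times K'$ it satisfies $|x_{j+1}-x_j-1|<1/2$, and therefore
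\[
\Ree x_j\ge\Ree x+\frac j2,\qquad
\sum_j|y_{j+1}-y_j|\le C\sum_{j\ge0}\Bigl(\Ree x+\frac j2\Bigr)^{-1-\epsilon}\le C'(\Ree x)^{-\epsilon}.
\]
Increase $\rho$ until $C'\rho^{-\epsilon}<\dist(K,\CC\setminus K')$. By induction, an orbit starting in $H_\rho\times K$ never leaves $H_\rho\times K'$, and $y_j$ converges uniformly. Thus $\psi=\lim y_j$ is holomorphic on a large set, it is constant along orbits, and $\psi=y+o(1)$.

\smallskip
\emph{Step 2: using $\psi$ as a coordinate.}
Exhaust $\Sigma$ by discs or annuli $\Sigma_1\Subset\Sigma_2\Subset\cdots$ centered at $0$, and put $\delta_i=\dist(\Sigma_i,\partial\Sigma_{i+1})$. By Step 1 we can choose $\rho_1<\rho_2<\cdots$ so that $\psi$ is holomorphic near $H_{\rho_i}\times\overline\Sigma_{i+1}$ and the orbits starting in this set satisfy
\[
|x_{j+1}-x_j-1|<\tfrac12,\qquad \sum_{j\geq0}|y_{j+1}-y_j|<\delta_i .
\]
Let $E_i=H_{\rho_i}\times\Sigma_i$ and $E=\bigcup_iE_i$. The set $E$ is connected.

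Take $(x,\tau)\in E_i$. For $y\in\partial\Sigma_{i+1}$ we have $|\psi(x,y)-y|<\delta_i\le|y-\tau|$. By Rouch\'e's theorem, $\psi(x,\cdot)-\tau$ has exactly one zero $\sigma(x,\tau)$ in $\Sigma_{i+1}$. This zero is simple, so it is holomorphic in $(x,\tau)$, and by uniqueness it does not depend on $i$. Hence $S(x,\tau)=(x,\sigma(x,\tau))$ maps $E$ biholomorphically onto an open set $W$, with inverse $(x,\psi)$. The set $W$ is large: if $y$ lies in a compact subset of $\Sigma_i$ and $\Ree x$ is large, then $\psi(x,y)\in\Sigma_i$, and so $(x,y)=S(x,\psi(x,y))$.

Let $(x,y)=S(x,\tau)$ with $(x,\tau)\in E_i$. Then $x_1\in H_{\rho_i}$, $\psi(x_1,y_1)=\tau$ and $|y_1-\tau|<\delta_i$. In particular $y_1\in\Sigma_{i+1}$, so $(x_1,y_1)=S(x_1,\tau)$. Thus $G$ maps each $S(E_i)$ into itself, which gives (1), and
\[
S^{-1}\circ G\circ S(x,\tau)=(g_\tau(x),\tau),\qquad g_\tau(x)=x+1+o(1).
\]
All of this remains true if the $\rho_i$ are increased.

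\smallskip
\emph{Step 3: the derivatives of the iterates converge.}
We work on $E_i$ and omit $\tau$, since the estimates are uniform in $\tau\in\Sigma_i$. Put $\Delta(x)=g(x)-x$. As $|\Delta-1|<1/2$ on $H_{\rho_i}$, Cauchy's inequality gives $\Delta''(x)=O((\Ree x)^{-2})$. By Taylor's formula,
\[
\Delta(g(x))=\Delta(x)+\Delta'(x)\Delta(x)+O\bigl((\Ree x)^{-2}\bigr)
=g'(x)\Delta(x)+O\bigl((\Ree x)^{-2}\bigr).
\]
So $g'=(1+\eta)\,(\Delta\circ g)/\Delta$ with $\eta(x)=O((\Ree x)^{-2})$, and the chain rule telescopes:
\[
(g^j)'(x)=\frac{\Delta(x_j)}{\Delta(x)}\prod_{\nu=0}^{j-1}\bigl(1+\eta(x_\nu)\bigr).
\]
Here $\Delta(x_j)\to1$. Since $\Ree x_\nu\ge\Ree x+\nu/2$, the series $\sum|\eta(x_\nu)|$ converges locally uniformly, and its sum is $O(1/\Ree x)$. Therefore $(g_\tau^j)'(x)$ converges locally uniformly on $E$ to a holomorphic function $\theta(x,\tau)=1+o(1)$. We increase the $\rho_i$ so that $|\theta-1|\le1/4$ on $E$.

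\smallskip
\emph{Step 4: integration.}
Let $\phi_i$ be holomorphic on $E_i$ with $\partial_x\phi_i=\theta$. On $E_i\cap E_{i+1}$, the difference $\phi_{i+1}-\phi_i$ is a holomorphic function $c_i$ of $\tau\in\Sigma_i$ alone. Subtracting from $\phi_3,\phi_4,\dots$ in turn a partial sum of a Taylor or Laurent series in $\tau$, we arrange that $|c_i|<2^{-i}$ on $\Sigma_{i-1}$ for $i\ge2$. The functions $\phi_i+\sum_{\nu\ge i}c_\nu$ then agree on overlaps. They define a holomorphic function $\phi$ on $E$ with $\partial_x\phi=\theta$, and
\[
\phi(g_\tau(x),\tau)-\phi(x,\tau)=\lim_{j\to\infty}\int_x^{g_\tau(x)}(g_\tau^j)'(\xi)\,d\xi=\lim_{j\to\infty}(x_{j+1}-x_j)=1 .
\]
So $\Phi=(\phi,\tau)\circ S^{-1}$ satisfies (2). The slice of $E$ over any $\tau\in\Sigma$ is a half-plane. By Lemma~\ref{onevar}, $\phi(\cdot,\tau)$ is injective on it, and for each $\xi\in\CC$ takes the value $\xi+j$ for all large $j$. Hence $\Phi$ is injective and satisfies (3).
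\end{proof}

The Main Lemma reduces the construction of a basin to the choice of a parametrization.

\begin{lemma}\label{transfer}
Let $\pi(x,y)=(z,u)$ be an injective holomorphic map from a large set into $\{z\neq0\}$, with $\pi=o(1)$. Suppose that $G=\pi^{-1}\circ\tilf\circ\pi$ is defined on a large set and satisfies \eqref{hyp}. Then $F$ has a basin $V$ along $[v]$, and there is an injective holomorphic map $\Theta:V\to\CC\times\Sigma$ with
\begin{equation}\label{theta}
\Theta\circ F=T\circ\Theta,\qquad\bigcup_{j\ge0}T^{-j}(\Theta(V))=\CC\times\Sigma .
\end{equation}
\end{lemma}

\begin{proof}
The blow-down $b(z,u)=(z,zu)$ is injective on $\{z\ne0\}$. Take $V=b(\pi(W))$ and $\Theta=\Phi\circ(b\circ\pi)^{-1}$. By (1) and $\pi=o(1)$, the coordinates $z$ and $u=w/z$ tend to $0$ along orbits, locally uniformly on $V$. Properties (2) and (3) give \eqref{theta}.
\end{proof}

\section{Fuchsian directions}\label{secF}

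\begin{proof}[Proof of Theorem~\ref{Fuchsian}, local part]
Put $\alpha=-a$, $\beta=-c$ and $N=m+s(m+1)$. The normalization $h(0)=1$ reads $s\alpha+m\beta=1$, so $1/\beta=s\zeta+m$. The two inequalities defining $\mathcal R$ become $\Ree(1/\beta)>0$ and $|1/\beta-N/2|>N/2$, that is, $0<\Ree\beta<1/N$. Since $s(\alpha-(m+1)\beta)=1-N\beta$, we obtain
\begin{equation}\label{positive}
\Ree\beta>0,\qquad\Ree\bigl(\alpha-(m+1)\beta\bigr)>0 .
\end{equation}

Let $s'$ and $m'$ be the quotients of $s$ and $m$ by their greatest common divisor. Take $\Sigma=\CC^*$, and define on $H_0\times\CC^*$
\[
\pi(x,y)=(z,u)=\bigl(y^{-m'}x^{-\alpha},\ y^{s'}x^{-\beta}\bigr).
\]
Then $z^su^m=1/x$, in agreement with Section~\ref{background}. The point $(z,u)$ determines $x$, then $y^{m'}$ and $y^{s'}$, and so $y$. Thus $\pi$ is injective. As $\arg x$ is bounded, \eqref{positive} shows that $u$ and $t=z/u^{m+1}$ are $O(|x|^{-\epsilon})$ for some $\epsilon>0$. In particular $\pi=o(1)$, and $x_1=x+1+o(1)$ by \eqref{xstep}.

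By \eqref{logs} and \eqref{logx}, the quantities
\[
\lambda=\log\frac{z_1}z+\alpha\log\frac{x_1}x,\qquad
\mu=\log\frac{u_1}u+\beta\log\frac{x_1}x
\]
are $O(|x|^{-1-\epsilon})$, and $s\lambda+m\mu=0$. Put $y_1=ye^{\mu/s'}$. Then
\[
y_1^{-m'}=y^{-m'}e^\lambda=z_1x_1^\alpha,\qquad y_1^{s'}=y^{s'}e^\mu=u_1x_1^\beta .
\]
Hence $(z_1,u_1)=\pi(x_1,y_1)$ with $y_1=y+O(|x|^{-1-\epsilon})$, and Lemma~\ref{transfer} applies.
\end{proof}

\section{Irregular directions}\label{secI}

To first order, $u$ moves by $z^sr(u)$ and $\log x$ moves by $z^su^mh(u)$. This suggests the second coordinate
\[
y=\int\frac{u^mh(u)}{r(u)}\,du-\log x ,
\]
which is a first integral of the vector field $P_k$.

\begin{proof}[Proof of Theorem~\ref{irregular}, local part]
Put $\ell=n-m-1\ge1$, and fix $\kappa$ with $\kappa^\ell=-1/(\ell c)$. We parametrize a sector of the $u$-plane by $u=\kappa U^{-1/\ell}$, $U\in H_\rho$, so that $U=-1/(\ell cu^\ell)$. Let $Y(U)$ be a primitive of
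\[
Y'(U)=\frac{cu^nh(u)}{r(u)}=1+O(u),
\]
with $\rho$ so large that $|Y'-1|\le1/4$ on $H_\rho$. Take $\Sigma=\CC$. By Lemma~\ref{onevar}, the equation
\[
Y(U)=y+\log x
\]
defines $U$ as a holomorphic function on a large subset of $H_0\times\CC$. Since $y+\log x=\log|x|+O(1)$, the same lemma gives, for $\Ree x$ large,
\begin{equation}\label{sizeU}
\tfrac13\log|x|<\Ree U\le|U|<2\log|x| .
\end{equation}
Fix a value of $\kappa^{-m/s}$ and define
\[
\pi(x,y)=(z,u)=\bigl(\kappa^{-m/s}U^{m/(s\ell)}x^{-1/s},\ \kappa U^{-1/\ell}\bigr).
\]
Again $z^su^m=1/x$. The point $(z,u)$ determines $x$ and $U$, and so $y$. Thus $\pi$ is injective. By \eqref{sizeU}, $u=o(1)$, and $|t|$ is at most $|x|^{-1/s}$ times a power of $\log|x|$. Hence $t=O(|x|^{-\epsilon})$ with $\epsilon=1/(2s)$. In particular $\pi=o(1)$, and $x_1=x+1+o(1)$ by \eqref{xstep}.

Let $U_1=U(u_1/u)^{-\ell}$. Using \eqref{ustep} and $u_1/u-1=O(1/x)=O(t)$, we get
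\[
U_1-U=-\ell U\,\frac{z^sr(u)}u\bigl(1+O(t)\bigr)=\frac1x\cdot\frac{r(u)}{cu^n}\bigl(1+O(t)\bigr).
\]
By Cauchy's inequality $Y''$ is bounded on $H_{\rho+1}$. Therefore
\[
Y(U_1)-Y(U)=Y'(U)(U_1-U)+O(x^{-2})=\frac{h(u)+O(t)}x .
\]
By \eqref{logx}, $\log x_1-\log x$ has the same expansion. So $y_1=Y(U_1)-\log x_1$ satisfies
\[
y_1=y+O(t/x)=y+O(|x|^{-1-\epsilon}).
\]
Finally, the second coordinate of $\pi(x_1,y_1)$ is $\kappa U_1^{-1/\ell}=u_1$. Its first coordinate is $z\,(u_1/u)^{-m/s}(x_1/x)^{-1/s}$, which is $z_1$ by the first equality in \eqref{logx}. Hence Lemma~\ref{transfer} applies.
\end{proof}

\section{Basins of automorphisms}\label{secglobal}

\begin{proof}[End of the proofs of Theorems~\ref{Fuchsian} and~\ref{irregular}]
Let $F$ be an automorphism. On $F^{-j}(V)$ set $\Theta=T^{-j}\circ\Theta\circ F^j$. By \eqref{theta} these definitions are compatible, and each is injective. The sets $F^{-j}(V)$ increase, so we obtain an injective holomorphic map on $\Omega$. Its image is $\bigcup_jT^{-j}(\Theta(V))=\CC\times\Sigma$. This is $\CC\times\CC^*$ in the Fuchsian case and $\CC^2$ in the irregular case.
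\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Consider the automorphisms
\[
A(z,w)=(z,we^z),\qquad B(z,w)=(ze^{-7w/4},w),\qquad L(z,w)=(z+w,w),
\]
and let $F=B\circ A\circ L^{-1}\circ A^{-1}\circ L$. With $\omega=we^{-z-w}$, this map is
\[
w_1=we^{-\omega},\qquad z_1=(z+w-\omega)\,e^{-7w_1/4}.
\]
It fixes the line $w=0$ pointwise, and $P_2=(-\frac34zw+w^2,\,-w^2)$. Thus $p=-\frac34u+u^2$ and $r=-\frac14u^2-u^3$. The direction $[1:0]$ is degenerate and Fuchsian, with $s=m=1$, $h(0)=1$ and $\zeta=3\in\mathcal R$. In the notation of Section~\ref{secF}, $x=1/w$ and $\pi(x,y)=(y^{-1}x^{-3/4},\,yx^{-1/4})$.

It suffices to show that every orbit attracted along $[1:0]$ enters $V$. Such an orbit avoids the fixed line, and $z_j,u_j\to0$. For small nonzero $z$ and $u$, the formulas for $F$ give
\begin{equation}\label{exlogs}
\log\frac{z_1}z=\frac{-\frac34+u+O(z)}x,\qquad
\log\frac{u_1}u=\frac{-\frac14-u+O(z)}x,\qquad
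\log\frac{x_1}x=\frac{1+O(z)}x .
\end{equation}
The third formula gives $x_{j+1}-x_j\to1$, so $x_j/j\to1$. The first two then give $|z_j|=j^{-3/4+o(1)}$ and $|u_j|=j^{-1/4+o(1)}$. Put $y_j=u_jx_j^{1/4}$ for large $j$, so that $(z_j,u_j)=\pi(x_j,y_j)$. By \eqref{exlogs}, $\log(y_{j+1}/y_j)=O(j^{-6/5})$, and hence $y_j$ converges in $\CC^*$. Since $W$ is large, $(x_j,y_j)\in W$ eventually, and the orbit enters $V$.

The set of points attracted along $[1:0]$ is therefore $\Omega\cong\CC\times\CC^*$.
\end{proof}

\begin{remark}\label{rest}
In this example, any basin that absorbs all the orbits attracted along $[v]$ gives $\Omega\cong\CC\times\CC^*$, which is not simply connected. One could still ask for a smaller invariant open set whose preimages fill out a copy of $\CC^2$. By Theorem~\ref{Fuchsian} and the example, such a set exists for every $F$ if and only if $\CC\times\CC^*$ contains a $T$-invariant domain biholomorphic to $\CC^2$. We neither prove nor disprove this.

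Suppose that the map were also conjugate on that domain to the translation of $\CC^2$, as in the argument of \cite[Section 6]{V}. Taking quotients would embed $\CC^*\times\CC$ in $(\CC^*)^2$. Since $\CC^*\times\CC$ contains a copy of $\CC^2$, so would $(\CC^*)^2$. Whether it does is a question of Rosay and Rudin \cite{RR} which, to our knowledge, is open.
\end{remark}

\end{document}
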